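\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\Delta_p}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isom}{\mathrm{Isom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rk}{\operatorname{rk}}

\title[Isometric study of Gromov--Wasserstein spaces]{Isometric study of Gromov--Wasserstein spaces\\ -- the space of spaces}
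\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{Primary: 54E40; 53C23. Secondary: 49Q22; 46B04}
\keywords{Gromov--Wasserstein distance, metric measure space, isometric rigidity, graphon}

\begin{abstract}
The isometry groups of many Wasserstein spaces have been computed in recent years, and the Gromov--Hausdorff space is known to have no isometry other than the identity. We solve the corresponding problem for the space of all metric measure spaces with the $L^p$ Gromov--Wasserstein distance of M\'emoli and Sturm. For every $p\in[1,\infty)$ its isometry group is trivial, and the same holds for its completion and for Sturm's $L^{p,q}$ variants. For $p>1$ we also compute the isometry group of the ambient space of all symmetric $L^p$ kernels. There the exponent $2$ is exceptional: the group is $\isom(\R)$ if $p\neq2$, and $\isom(\R)\times C_2\times C_2$ if $p=2$.
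\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation and earlier work}
The Gromov--Wasserstein distance compares two metric measure spaces by looking for a coupling of their measures that distorts distances as little as possible. It was introduced by M\'emoli \cite{Memoli}, and it has become a standard tool for comparing shapes and networks \cite{PC}. Sturm \cite{Sturm} studied the resulting \emph{space of spaces} as a geometric object. He described its geodesics and its completion, and proved that for $p=2$ it has nonnegative curvature in the sense of Alexandrov. Recent developments of this geometry can be found in \cite{BMNN1,BMNN2}.

We ask: \emph{does the space of spaces have any symmetries?} The question has been answered for both constructions from which the distance takes its name.

On the Wasserstein side, Kloeckner \cite{Kloeckner} computed the isometry group of $\mathcal W_2(\R^n)$ and found isometries that do not come from $\R^n$. Geh\'er, Titkos and Virosztek \cite{GTV} proved that over the real line such isometries exist only for $p=2$. Further results cover negatively curved spaces \cite{BK}, Hilbert spaces \cite{GTV2}, Riemannian manifolds \cite{Lenze} and generic base spaces \cite{BSTV}. On the other side, the Gromov--Hausdorff space of compact metric spaces has trivial isometry group. This was proved by Ivanov and Tuzhilin \cite{IT}, following an outline of Lowther.

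To our knowledge, the isometry group of the Gromov--Wasserstein space has not been determined for any $p$. There is no base space here, so the usual first step, the recognition of Dirac masses, is not available. In contrast to the Gromov--Hausdorff case, one also has to recover the masses of points. Kloeckner's exotic isometries of $\mathcal W_2(\R)$ show that this is a real issue: they send two-point measures to two-point measures, but change their masses.

\subsection{Main results, outline of the paper}
Let $1\le p,q<\infty$. We write $\X_{p,q}$ for the space of metric measure spaces in which the $q$th powers of the metrics are compared in $L^p$, and $\M_{p,q}$ for its completion. The usual Gromov--Wasserstein space is $\X_{p,1}$. Both spaces sit inside the space $\K_p$ of all symmetric $L^p$ kernels, and so does the space $\G_p$ of graphons. Our main result is that \emph{$\X_{p,q}$ and $\M_{p,q}$ have no isometry other than the identity}. The table collects everything that we prove. The symbol $C_2$ stands for the cyclic group of order two.
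\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}
\hline & \isom(\X_{p,q}),\ \isom(\M_{p,q}) & \isom(\K_p) & \isom(\G_p)\\
\hline p=1 & \{\id\} & \text{not treated} & \text{not treated}\\
\hline p>1,\ p\neq2 & \{\id\} & \isom(\R) & C_2\\
\hline p=2 & \{\id\} & \isom(\R)\times C_2\times C_2 & C_2\\
\hline
\end{array}
\]

The strategy is taken from \cite{GTV}: recognize special elements through metric midpoints, extend the isometry from a cone to the ambient space, and apply the Banach--Lamperti theorem. In our setting the ambient space is a quotient of an $L^p$ space, and linear maps only appear on finite-dimensional pieces of it. The idea of identifying the $n$-point spaces and using the local normed structure near them also underlies \cite{IT}.

Section \ref{s:K} deals with $\K_p$ for $p>1$. In Subsection \ref{s:rank} we consider the endpoints of all segments whose midpoint is a given kernel. This set has finite Hausdorff dimension exactly for step kernels, and a dimension count shows that isometries preserve the number of blocks. In Subsection \ref{s:weights} we prove that they also preserve the masses of the blocks, and that they are determined by their action on two-block kernels. That action is computed in Subsections \ref{s:pnot2} and \ref{s:p2}.

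Section \ref{s:X} deals with metric measure spaces. For $p>1$ we characterize the constant kernels in the completion by a Busemann function, which allows us to extend every isometry to $\K_p$ (Subsection \ref{s:Xp}). For $p=1$ midpoints are too plentiful for this, and we count the points of a space by the dimension of a metric interval (Subsection \ref{s:X1}).

\subsection{Technical preliminaries}
An \emph{isometry} is a distance preserving bijection. A point $w$ of a metric space is a \emph{midpoint} of $u$ and $u'$ if its distance from each of them is half of their distance. Probability spaces are Polish spaces with a Borel probability measure, and they may have atoms.

\begin{definition}[Kernel, Gromov--Wasserstein distance]
A \emph{kernel} on $(\Omega,\mu)$ is a symmetric real function $W\in L^p(\mu\otimes\mu)$. For kernels $U$ on $(\Omega,\mu)$ and $W$ on $(\Omega',\mu')$ we set
\[
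\D(U,W)=\inf_\pi\left(\iint|U(x,y)-W(x',y')|^p\dd\pi(x,x')\dd\pi(y,y')\right)^{1/p},
\]
where $\pi$ runs over the couplings of $\mu$ and $\mu'$. Identifying kernels at distance zero, we obtain the metric space $\K_p$. Real numbers are regarded as constant kernels.
\end{definition}

The triangle inequality comes from gluing couplings. The infimum is attained, see \cite{BMNN1}. Indeed, approximation of $U$ and $W$ by bounded continuous functions shows that the cost is continuous on the weakly compact set of couplings. Note that $\D(W,0)=\|W\|_p$ and that $\D(sU+c,sW+c)=|s|\,\D(U,W)$ for $s,c\in\R$.

Every $\pi$ yields a coupling of the distributions of $U$ and $W$ on $\R$. On the line the monotone coupling is optimal \cite[Remarks 2.19]{Villani}. Therefore
\begin{equation}\label{eq:mono}
\D(U,W)=\|U-W\|_p\quad\text{if $U$ and $W$ are nondecreasing functions of one kernel.}
\end{equation}
We say that a kernel \emph{has finitely many values} if its distribution has finite support.

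\begin{definition}[Metric measure spaces, graphons]
The set $\X_{p,q}\subset\K_p$ consists of the kernels $d^q$, where $(X,d)$ is a complete separable metric space with a Borel probability measure $\mu$ and $d^q\in L^p(\mu\otimes\mu)$. The set $\M_{p,q}\subset\K_p$ consists of the kernels $W\geq0$ for which $W^{1/q}$ satisfies the triangle inequality for almost every triple. The set $\G_p\subset\K_p$ consists of the kernels with values in $[0,1]$.
\end{definition}

Two metric measure spaces give the same element of $\X_{p,q}$ precisely when there is a measure preserving isometry between their supports \cite{Memoli,Sturm}. By Minkowski's inequality, the kernels of $\M_{p,q}$ on a fixed probability space form a convex cone. If $W$ is bounded, then $W+c\in\M_{p,q}$ for large $c$.

\begin{definition}[Step kernel]
A \emph{weight vector} $m=(m_1,\dots,m_n)$ has positive entries with sum $1$. It is \emph{generic} if the $2^n$ numbers $m(S)=\sum_{i\in S}m_i$ are distinct. Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices. A matrix $A\in\Sym_n$ defines a \emph{step kernel} $[m,A]\in\K_p$ on $(\{1,\dots,n\},m)$, whose $L^p$ norm we denote by $\|A\|_m$. The matrix is \emph{reduced} if its rows are distinct. For a permutation $g$ we put $A^g_{ij}=A_{g(i)g(j)}$, and $\Aut(m,A)$ is the group of permutations that preserve both $m$ and $A$.
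\end{definition}

The map $(m,A)\mapsto[m,A]$ is continuous, and it is $1$-Lipschitz in $A$ for the norm $\|\cdot\|_m$. For $n\geq2$ the equality of two rows is a linear condition of codimension $n$, so the reduced matrices form an open, dense and connected subset of $\Sym_n$. We write $\Met_n$ for the set of matrices $(d_{ij}^q)$, where $d$ is a pseudometric on $\{1,\dots,n\}$. This is a closed convex cone with nonempty interior in the space $\Sym_n^0$ of symmetric matrices with zero diagonal.

The next lemma is essentially due to Sturm \cite{Sturm}.

\begin{lemma}\label{lem:complete}
The spaces $\K_p$ and $\M_{p,q}$ are complete. The kernels $[m,A]$ with $n\geq3$ and $m$ generic are dense in $\K_p$, and those with $A\in\Met_n$ are dense in $\M_{p,q}$. In particular, $\M_{p,q}$ is the completion of $\X_{p,q}$.
\end{lemma}

\begin{proof}
If $\sum_k\D(W_k,W_{k+1})<\infty$, glue optimal couplings of consecutive kernels into one measure on the countable product. There $W_k$ converges in $L^p$ and almost everywhere, and the conditions defining $\M_{p,q}$ pass to the limit.

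Every kernel can be represented on $[0,1]$ with Lebesgue measure. Its averages over the $n^2$ squares of side $1/n$ converge to it in $L^p$. By Minkowski's inequality, averaging preserves $\M_{p,q}$. Setting the diagonal entries to zero then gives a matrix in $\Met_n$, and the error tends to zero because the diagonal squares have total measure $1/n$. Finally, perturb the weights to make them generic.
\end{proof}

\begin{definition}[Row distribution, number of blocks]
The \emph{row distribution} of $W$ is the image of $\mu$ under the map $x\mapsto W(x,\cdot)$ into the separable space $L^1(\mu)$. The number of points in its support is the \emph{number of blocks} of $W$. We denote by $\cS_n$ the set of kernels with at most $n$ blocks, and we put
\[
\rho_W(x,y)=\int|W(x,z)-W(y,z)|\dd\mu(z).
\]
\end{definition}

The function $\rho_W$ is the neighbourhood distance of graph limit theory \cite{Lovasz}. For every coupling $\pi$ we have
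\begin{equation}\label{eq:rho}
\|\rho_U-\rho_W\|_{L^1(\pi\otimes\pi)}\leq2\|U-W\|_{L^1(\pi\otimes\pi)}.
\end{equation}
Hence $W\mapsto\int\min_{0\leq i<j\leq n}\rho_W(x_i,x_j)\dd\mu^{\otimes(n+1)}$ is a Lipschitz function on $\K_p$. Its zero set is $\cS_n$, so $\cS_n$ is a well-defined closed subset of $\K_p$. By symmetry, a kernel has exactly $n$ blocks if and only if it equals $[m,A]$ with $A\in\Sym_n$ reduced.

If $W$ has two blocks with weights $a\leq1-a$, then the distribution of $\rho_W$ has mass $2a(1-a)$ at one positive point and the rest at $0$. So \eqref{eq:rho} also shows that \emph{the smaller weight is a continuous function on $\cS_2\setminus\cS_1$}.

\begin{lemma}\label{lem:local}
Let $A\in\Sym_n$ be reduced, let $m$ be a weight vector, and put $\Gamma=\Aut(m,A)$.
\begin{itemize}
\item[(a)] If $[m,A]=[m',A']$ and $A'$ is reduced, then $(m',A')$ is obtained from $(m,A)$ by a permutation.
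\item[(b)] For all $B,B'\in\Sym_n$ sufficiently close to $A$,
\[
\D([m,B],[m,B'])=\min_{g\in\Gamma}\|B-(B')^g\|_m.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a coupling of cost zero. Then $A_{ij}=A'_{i'j'}$ whenever $(i,i')$ and $(j,j')$ lie in its support. If $(i,i')$ and $(i,i'')$ both lie there, then the rows $i'$ and $i''$ of $A'$ agree, so $i'=i''$. By symmetry, the support is the graph of a bijection, and this bijection matches the weights and the matrices.

(b) We may assume $n\geq2$. For a coupling $\pi$ of $m$ with itself, let $\eta$ be the $\pi\otimes\pi$-probability that $A_{ij}\neq A_{i'j'}$, and let $\theta_g=\pi\{(i,i'):i'\neq g(i)\}$. We first show that
\begin{equation}\label{eq:theta}
\min_{g\in\Gamma}\theta_g\leq C\eta
\end{equation}
with $C$ independent of $\pi$. Put $c=\frac12\min_jm_j$. Suppose that $\theta_g\leq c$ for some $g\in\Gamma$. Then $\pi(j,g(j))\geq c$ for every $j$. For each pair with $i'\neq g(i)$ there is a $j$ such that $A_{ij}=A_{g(i)g(j)}\neq A_{i'g(j)}$. Hence $\eta\geq c\theta_g$. On the compact set of couplings with $\theta_g\geq c$ for all $g\in\Gamma$, the function $\eta$ is positive by the proof of (a), so it has a positive lower bound. This proves \eqref{eq:theta}.

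Let $\gamma$ be the smallest gap between distinct entries of $A$, and let the entries of $B$ and $B'$ be within $\varepsilon<\gamma/2$ of those of $A$. Given $\pi$, choose $g$ by \eqref{eq:theta}. The integrands $|B_{ij}-B'_{i'j'}|^p$ and $|B_{ij}-B'_{g(i)g(j)}|^p$ agree outside the event $\{i'\neq g(i)\text{ or }j'\neq g(j)\}$, which has probability at most $2\theta_g$. The second is at most $(2\varepsilon)^p$. The first is at least $(\gamma-2\varepsilon)^p$ on the subevent $\{A_{ij}\neq A_{i'j'}\}$. So the difference of their integrals is at least $\big((\gamma-2\varepsilon)^p-2C(2\varepsilon)^p\big)\eta$, which is nonnegative for small $\varepsilon$.
\end{proof}

We shall use two classical results.
\begin{itemize}
\item \emph{Mankiewicz's theorem} \cite{Mankiewicz}: an isometry between connected open subsets of two real normed spaces extends to an affine isometry between the spaces.
\item \emph{The Banach--Lamperti theorem} \cite{Lamperti}, in finite dimensions: for $p\neq2$, every linear isometry of a weighted $\ell^p$ space is the product of a permutation matrix and a diagonal matrix.
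\end{itemize}

\section{Isometric study of $\K_p$}\label{s:K}
In this section $1<p<\infty$. Every $\psi\in\isom(\R)$ induces an isometry $W\mapsto\psi\circ W$ of $\K_p$, and we call these isometries \emph{trivial}. We shall see that there are others only when $p=2$.

\subsection{$p>1$ -- A metric characterization of step kernels}\label{s:rank}
The following quantity is preserved by every isometry of $\K_p$.

\begin{definition}[Midpoint rank]
For $W\in\K_p$ let
\[
L(W)=\{U\in\K_p\mid W\text{ is a midpoint of $U$ and some }U'\in\K_p\}.
\]
The \emph{midpoint rank} $\rk(W)$ is the Hausdorff dimension of $L(W)$.
\end{definition}

Part (a) of the next claim is Sturm's description of geodesics \cite{Sturm}. Part (b) is the analogue of a familiar fact in Wasserstein spaces: transport from an interior point of a geodesic is induced by a map \cite[Section 7.2]{AGS}.

\begin{claim}\label{claim:between}
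Let $0<s<1$, and suppose that $\D(U,W)=s\D(U,U')$ and $\D(W,U')=(1-s)\D(U,U')$.
\begin{itemize}
\item[(a)] The three kernels can be represented on one space so that $W=(1-s)U+sU'$. In particular, if $U$ is constant, then $W$ is determined by $U$, $U'$ and $s$.
\item[(b)] If $s=\frac12$ and $W$ is represented on $(\Omega,\mu)$, then there is a kernel $f$ on $(\Omega,\mu)$ such that $U=W+f$ and $U'=W-f$ in $\K_p$, and $\|f\|_p=\D(U,W)$.
\end{itemize}
\end{claim}

\begin{proof}
Glue an optimal coupling for $(U,W)$ and one for $(W,U')$ so that they are conditionally independent over $\Omega$. On the resulting space
\[
\|U-U'\|_p\geq\D(U,U')=\|U-W\|_p+\|W-U'\|_p,
\]
and (a) follows from the strict convexity of $L^p$. Conditionally on $(x,y)\in\Omega^2$, the values of $U$ and $U'$ are independent, and for $s=\frac12$ their sum is the constant $2W(x,y)$. So both are conditionally constant, which gives (b).
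\end{proof}

\begin{claim}\label{claim:rank}
If $W=[m,A]$ with $A$ reduced, then $\rk(W)$ is the number of orbits of $\Aut(m,A)$ on the unordered pairs $\{i,j\}$, where $i=j$ is allowed. If $W$ is not a step kernel, then $\rk(W)=\infty$.
\end{claim}

\begin{proof}
Let $W=[m,A]$, and let $V\subseteq\Sym_n$ be the subspace fixed by $\Gamma=\Aut(m,A)$. Its dimension is the number of orbits in the statement. Take $U\in L(W)$, and let $U'$ and $f$ be as in Claim \ref{claim:between}(b). For $g\in\Gamma$ we also have $U=[m,A+f^g]$, so
\[
2\|f\|_m=\D(U,U')\leq\|f^g+f\|_m.
\]
By strict convexity $f^g=f$. Thus $L(W)$ lies in a Lipschitz image of $V$. Conversely, by Lemma \ref{lem:local}(b), the map $f\mapsto[m,A+f]$ embeds a small ball of $V$ isometrically into $L(W)$. Hence $\rk(W)=\dim V$.

Now let $W$ have infinitely many blocks. It is enough to embed an infinite-dimensional convex subset of $L^p$ isometrically into $L(W)$. If $W$ has infinitely many values, take the kernels $W+u(W)$, where $u\colon\R\to\R$ is bounded and $1$-Lipschitz. The functions $t\mapsto t\pm u(t)$ are nondecreasing, so \eqref{eq:mono} shows both that these kernels lie in $L(W)$ and that the embedding is isometric.

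It remains to treat the case where $W$ has finitely many values. Let $\gamma$ be the smallest gap between them. For a coupling $\pi$ of $\mu$ with itself and a kernel $f$ on $\Omega$, write $f$ and $f'$ for $f(x,y)$ and $f(x',y')$. Let $\E$ denote integration against $\pi\otimes\pi$, and let $\eta$ be the probability that $W\neq W'$. Call a bounded kernel $f$ \emph{stable} if
\[
\E|f-f'|\leq C\eta
\]
for some constant $C$ and all $\pi$. Lipschitz functions of a stable kernel are stable.

First, we find a stable kernel with infinitely many values. The kernel $\rho_W$ is stable by \eqref{eq:rho}, so suppose that it has finitely many values. Then the indicator $e$ of $\{\rho_W=0\}$ agrees almost everywhere with a Lipschitz function of $\rho_W$, and hence it is stable. Put $a(x)=\int e(x,y)\dd\mu(y)$. As $\E|a(x)-a(x')|\leq\E|e-e'|$, the kernel $a(x)+a(y)$ is stable too. For almost every $x$, the row $W(x,\cdot)$ lies in the support of the row distribution, and the essential positive values of $\rho_W(x,\cdot)$ are bounded away from $0$. So this row is an atom, of mass $a(x)>0$. The row distribution is therefore purely atomic, with infinitely many atoms. Their masses tend to zero, so $a(x)+a(y)$ has infinitely many values.

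Second, let $f$ be a stable kernel with infinitely many values, scaled so that $0\leq f\leq1$. Let $u\colon[0,1]\to[0,1]$ be nondecreasing and $1$-Lipschitz, put $h=u(f)$, and let $0<\varepsilon<\gamma/2$. For every $\pi$,
\begin{align*}
\E|(W+\varepsilon h)-(W'-\varepsilon h')|^p
&\geq\varepsilon^p\,\E|h+h'|^p+\big((\gamma-2\varepsilon)^p-(2\varepsilon)^p\big)\eta\\
&\geq\varepsilon^p\,\E|2h|^p+\big((\gamma-2\varepsilon)^p-(2\varepsilon)^p-p2^{p-1}C\varepsilon^p\big)\eta.
\end{align*}
Fix $\varepsilon$, independently of $u$, so that the last bracket is positive. Then $\D(W+\varepsilon h,W-\varepsilon h)=2\varepsilon\|h\|_p$, and hence $W+\varepsilon h\in L(W)$. All the kernels $W+\varepsilon u(f)$ are nondecreasing functions of $W+\varepsilon f$. They form an infinite-dimensional convex set, which embeds isometrically by \eqref{eq:mono}.
\end{proof}

The rank alone does not determine the number of blocks, since a large kernel with many automorphisms can have small rank. However, such kernels have fewer free weights, and this is visible topologically.

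\begin{claim}\label{claim:blocks}
Every $\Phi\in\isom(\K_p)$ preserves the number of blocks.
\end{claim}

\begin{proof}
It suffices to prove $\Phi(\cS_n)\subseteq\cS_n$ for every $n$, because the same then holds for $\Phi^{-1}$. Put $r=n(n+1)/2$ and $N=r+n-1$. Let $P$ be the set of pairs $(m,A)$ with $m_1<\dots<m_n$ and $A\in\Sym_n$ reduced. It is an open subset of an $N$-dimensional affine space. By Lemma \ref{lem:local}(a), the continuous map
\[
\Psi\colon P\to\K_p,\qquad\Psi(m,A)=\Phi([m,A])
\]
is injective. By Claim \ref{claim:rank}, its values are step kernels of rank $r$.

Consider a kernel $[m',A']$ of rank $r$, where $A'$ is reduced and has size $n'>n$. The group $\Gamma=\Aut(m',A')$ is not trivial, since otherwise the rank would exceed $r$. Let $k$ be the number of its orbits on points. Every unordered pair of these orbits contributes an orbit on pairs. An orbit with more than one point contributes at least two, a diagonal and an off-diagonal one. So $r>k(k+1)/2$, that is, $k<n$.

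The $\Gamma$-invariant pairs $(m',A')$ thus lie in an affine space of dimension $r+k-1<N$. Those that are reduced and have automorphism group exactly $\Gamma$ form an open subset of it. On that subset the map $(m',A')\mapsto[m',A']$ is locally injective by Lemma \ref{lem:local}(a), because a permutation relating two pairs close to a given one must belong to $\Gamma$. There are countably many choices of $n'$ and $\Gamma$. Hence the kernels of rank $r$ outside $\cS_n$ are covered by countably many compact sets, each homeomorphic to a subset of $\R^{N-1}$.

By invariance of domain, the preimage under $\Psi$ of each of these sets is closed with empty interior. By Baire's theorem, $\Psi$ maps a dense subset of $P$ into $\cS_n$. The kernels $[m,A]$ with $(m,A)\in P$ are dense in $\cS_n$, and $\cS_n$ is closed, so $\Phi(\cS_n)\subseteq\cS_n$.
\end{proof}

In particular, $\Phi$ restricts to an isometry of the line $\cS_1=\R$. After composing with a trivial isometry, we may assume that it fixes every constant.

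\subsection{$p>1$ -- Reduction to kernels with two blocks}\label{s:weights}
The next definition and Claim \ref{claim:weights} will be needed again in Subsection \ref{s:X1}, so we formulate them for two settings at once: the space $\K_p$ with the cones $\cC_n=\Sym_n$, and the space $\M_{1,q}$ with the cones $\cC_n=\Met_n$.

\begin{definition}[Blockwise linear isometry]
An isometry $\Phi$ is \emph{blockwise linear} if for every generic weight vector $m$ of length $n\geq2$ there are a weight vector $m'$ of length $n$ and a linear bijection $\Lambda$ of the span of $\cC_n$, with $\Lambda\cC_n=\cC_n$, such that
\begin{equation}\label{eq:linear}
\Phi([m,B])=[m',\Lambda B]\qquad(B\in\cC_n),
\end{equation}
and the matrices $B$ and $\Lambda B$ have the same number of distinct rows.
\end{definition}

\begin{claim}\label{claim:linear}
If $\Phi\in\isom(\K_p)$ fixes the constants, then it is blockwise linear. Moreover, $\Lambda$ is an isometry from $\|\cdot\|_m$ to $\|\cdot\|_{m'}$ which fixes the constant matrices.
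\end{claim}

\begin{proof}
Let $m$ be generic, let $A$ be reduced, and put $W=[m,A]$. By Claim \ref{claim:blocks}, $\Phi(W)=[m',A']$ with $A'\in\Sym_n$ reduced. Both kernels have rank $n(n+1)/2$, so both automorphism groups are trivial. By Claim \ref{claim:between}(b) and Lemma \ref{lem:local}(b), a small ball around $W$ in $L(W)$ is isometric to the ball of the same radius around $A$ in $(\Sym_n,\|\cdot\|_m)$. The same holds at $\Phi(W)$. Mankiewicz's theorem provides an affine isometry $\Lambda$ such that \eqref{eq:linear} holds near $A$.

Suppose that two such local formulas $[m',\Lambda B]$ and $[m'',\Lambda'B]$ agree on a nonempty open set. Shrinking it, we may assume that $\Lambda B$ and $\Lambda'B$ are reduced there. For each $B$ in this set, the two pairs differ by a permutation. One permutation works on a set with nonempty interior, and so it works for all $B\in\Sym_n$. The reduced matrices are connected and dense, so a single formula \eqref{eq:linear} holds on all of $\Sym_n$. As $\Phi$ fixes the constants, $\Lambda$ fixes the constant matrices. In particular, it is linear.
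\end{proof}

For a nonempty proper subset $S$ of $\{1,\dots,n\}$, let $\cC^S=\cC^{S^c}$ be the set of matrices in $\cC_n$ that are constant on each of $S\times S$, $S\times S^c$ and $S^c\times S^c$. It contains the \emph{cut matrix} of $S$, whose entries are $1$ on the pairs separated by $S$ and $0$ elsewhere.

\begin{claim}\label{claim:weights}
Let $\Phi$ be blockwise linear.
\begin{itemize}
\item[(a)] After permuting the indices on the right-hand side of \eqref{eq:linear}, we have $m'=m$ and $\Lambda\cC^S=\cC^S$ for every $S$.
\item[(b)] If $\Phi$ fixes every kernel $[m,B]$ with $B\in\cC_2$, then $\Phi=\id$.
\end{itemize}
\end{claim}

\begin{proof}
(a) Let $n\geq3$, and let $\cC_{ij}$ be the set of matrices in $\cC_n$ whose rows $i$ and $j$ agree. The map $\Lambda$ preserves the union of the sets $\cC_{ij}$, and also the union of the sets $\cC^S$. Each of these sets is the intersection of $\cC_n$ with a subspace, and there are no inclusions within either family. A convex set covered by finitely many subspaces lies in one of them. So $\Lambda$ permutes each family.

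We have $\cC^S\subseteq\cC_{ij}$ exactly when $S$ does not separate $i$ and $j$. The number $|S|(n-|S|)$ of separated pairs is smallest exactly when $S$ or $S^c$ is a singleton. Hence $\Lambda$ permutes the sets $\cC^{\{i\}}$, and after a permutation of the indices it preserves each of them. The inclusions then force it to preserve each $\cC_{ij}$ and each $\cC^S$.

We turn to the weights. For $0<a<\frac12$, the case $n=2$ of \eqref{eq:linear} shows that $\Phi$ maps the kernels $[(a,1-a),B]$, with $B\in\cC_2$ reduced, onto the analogous family with some smaller weight $h(a)\in(0,\frac12]$. The function $h$ is injective, and it is continuous by the remark preceding Lemma \ref{lem:local}. Writing $\langle t\rangle=\min\{t,1-t\}$, we obtain
\begin{equation}\label{eq:h}
\langle m_i'\rangle=h(\langle m_i\rangle)\qquad(1\leq i\leq n)
\end{equation}
for every generic $m$ of length $n\geq3$. If all $m_i<\frac14$, this gives $\sum_ih(m_i)\leq1$. Since $n$ can be arbitrarily large, the strictly monotone function $h$ must be increasing, with $h(0+)=0$. In particular, $h<\frac12$.

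Apply \eqref{eq:h} to $m=(a,b,1-a-b)$, where $0<a<b$ and $a+b<\frac12$. If all $m_i'<\frac12$, then
\[
h(a)+h(b)+h(a+b)=1.
\]
Otherwise one of the three numbers $\langle m_i'\rangle$ is the sum of the other two, and by monotonicity
\[
h(a)+h(b)=h(a+b).
\]
These two closed conditions exclude each other, because $h<\frac12$. The set of admissible $(a,b)$ is connected, and the first condition fails near the origin. So the second one always holds, and $h(a)=\lambda a$ for some $\lambda>0$.

Now take a generic $m$ with all entries below $\frac12$. If $m_j'>\frac12$ for some $j$, then \eqref{eq:h} gives $\lambda m_j=\lambda(1-m_j)$, which is impossible. Hence $m'=\lambda m$, and $\lambda=1$. This settles $n=2$.

For an arbitrary generic $m$ of length $n\geq3$ we now have $m_i'\in\{m_i,1-m_i\}$. If $J$ is the set of indices with $m_i'\neq m_i$, then summation gives $|J|=2m(J)$. So $|J|\leq2$. The case $|J|=1$ contradicts genericity, and $|J|=2$ contradicts $n\geq3$. Thus $m'=m$.

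(b) Let $m$ be generic and $n\geq3$. For $B\in\cC^S$ we have $\Lambda B\in\cC^S$ and $[m,\Lambda B]=[m,B]$. As $m(S)\neq m(S^c)$, Lemma \ref{lem:local}(a) gives $\Lambda B=B$. The indicators of $S\times S$ with $|S|\in\{1,2\}$ span $\Sym_n$, and the corresponding cut matrices span $\Sym_n^0$. So $\Lambda$ is the identity in both settings, and $\Phi=\id$ by Lemma \ref{lem:complete}.
\end{proof}

\subsection{$p>1$, $p\neq2$ -- Isometric rigidity}\label{s:pnot2}
What is left is a question about three-dimensional normed spaces.

\begin{theorem}\label{thm:Kp}
Let $1<p<\infty$, $p\neq2$. Every isometry of $\K_p$ is trivial, that is,
\[
\isom(\K_p)=\isom(\R).
\]
\end{theorem}

\begin{proof}
We may assume that $\Phi\in\isom(\K_p)$ fixes the constants. Let $m=(a,1-a)$ with $0<a<\frac12$ and $a\neq\frac13$. By Claims \ref{claim:linear} and \ref{claim:weights}, $\Phi$ acts on the kernels $[m,B]$ by a linear isometry $\Lambda$ of the $\ell^p$ space with the three weights
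\[
a^2,\qquad2a(1-a),\qquad(1-a)^2,
\]
and $\Lambda$ fixes $(1,1,1)$. By the Banach--Lamperti theorem, $\Lambda$ is a permutation of the coordinates which preserves the weights. The weights are distinct, so $\Lambda$ is the identity. By continuity $\Phi$ fixes $\cS_2$ pointwise, and Claim \ref{claim:weights}(b) gives $\Phi=\id$.
\end{proof}

\subsection{$p=2$ -- Two additional reflections}\label{s:p2}
For $p=2$ there are nontrivial isometries. They resemble Kloeckner's reflection of a measure through its barycenter \cite{Kloeckner}, and they come from Hoeffding's decomposition \cite{Hoeffding}.

\begin{definition}[Hoeffding reflections]
For a kernel $W$ put
\[
W_0=\iint W\dd\mu\dd\mu,\qquad w(x)=\int W(x,z)\dd\mu(z)-W_0,\qquad W_1(x,y)=w(x)+w(y),
\]
and $W_2=W-W_0-W_1$. For $s,t\in\{-1,1\}$ we define $J_{s,t}(W)=W_0+sW_1+tW_2$.
\end{definition}

The maps $W\mapsto W_i$ are mutually orthogonal projections in $L^2$, and they commute with pulling back to a coupling. Hence $J_{s,t}$ preserves the cost of every coupling, and it is an involutive isometry of $\K_2$ fixing the constants.

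\begin{theorem}\label{thm:K2}
The isometries of $\K_2$ are the maps $W\mapsto\psi(W_0)+sW_1+tW_2$, where $\psi\in\isom(\R)$ and $s,t\in\{-1,1\}$. Hence
\[
\isom(\K_2)=\isom(\R)\times C_2\times C_2.
\]
\end{theorem}

\begin{proof}
It suffices to show that an isometry $\Phi$ fixing the constants is one of the maps $J_{s,t}$. Fix $0<a<\frac12$ and a generic $m$ of length $3$ with $m_3=a$. By Claims \ref{claim:linear} and \ref{claim:weights}, $\Lambda$ is an orthogonal map of $(\Sym_3,\|\cdot\|_m)$ which fixes the constant matrix $\mathbf1$ and preserves each $\cC^{\{i\}}$.

Let $\chi_i$ be the indicator of $\{i\}$, and put $P_i(x,y)=\chi_i(x)+\chi_i(y)$ and $Q_i(x,y)=\chi_i(x)\chi_i(y)$. These six matrices form a basis of $\Sym_3$, and $P_1+P_2+P_3=2\cdot\mathbf1$. As $\cC^{\{i\}}$ is spanned by $\mathbf1$, $P_i$ and $Q_i$, we get
\[
\cC^{\{3\}}\cap\big(\cC^{\{1\}}+\cC^{\{2\}}\big)=\operatorname{span}\{\mathbf1,P_3\}.
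\]
So $\Lambda$ preserves the flag $\operatorname{span}\{\mathbf1\}\subset\operatorname{span}\{\mathbf1,P_3\}\subset\cC^{\{3\}}$. Orthogonalizing this flag gives Hoeffding's decomposition of $\cC^{\{3\}}$. Therefore $\Phi$ agrees with some $J_{s,t}$ on the kernels with weights $(a,1-a)$.

By Lemma \ref{lem:local}(a), the pair $(s,t)$ is determined by $a$. Each pair occurs on a closed subset of $(0,\frac12)$, so only one pair occurs. Then $J_{s,t}\Phi$ fixes $\cS_2$ pointwise, and it is the identity by Claims \ref{claim:linear} and \ref{claim:weights}(b).
\end{proof}

We record how these reflections act on the two-point space $T_a$ with distance $1$ and weights $(a,1-a)$. With $u=\chi_1-a$ we have
\[
J_{s,t}(T_a)(x,y)=2a(1-a)+s(1-2a)\big(u(x)+u(y)\big)-2t\,u(x)u(y).
\]
Consequently,
\begin{equation}\label{eq:cut}
\lim_{a\to0}J_{s,t}(T_a)(1,2)=s,\qquad\lim_{a\to0}J_{s,t}(T_a)(1,1)=2s-2t,\qquad J_{s,-1}(T_{1/2})=1-T_{1/2}.
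\end{equation}
As a first application we treat graphons, where the exponent $2$ is no longer special.

\begin{corollary}
For $1<p<\infty$ the only isometries of $\G_p$ are the identity and $W\mapsto1-W$.
\end{corollary}

\begin{proof}
The product coupling shows that $\{0,1\}$ is the only pair at distance $1$ in $\G_p$. So we may assume that $\Phi\in\isom(\G_p)$ fixes $0$ and $1$. By Claim \ref{claim:between}(a) it fixes every constant in $[0,1]$, and it commutes with $H_\tau(W)=\frac12+\tau(W-\frac12)$ for $0<\tau\leq1$. For a bounded kernel $W$, the kernel $H_\tau^{-1}\Phi H_\tau(W)$ is therefore defined and independent of $\tau$ when $\tau$ is small. This gives an isometry of the set of bounded kernels, hence an isometry of $\K_p$, which extends $\Phi$ and fixes the constants. For $p\neq2$ it is the identity. For $p=2$ it is some $J_{s,t}$, and the two limits in \eqref{eq:cut} must lie in $[0,1]$. So $s=t=1$.
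\end{proof}

\section{Isometric study of $\X_{p,q}$}\label{s:X}
By Lemma \ref{lem:complete}, every isometry of $\X_{p,q}$ extends to an isometry of $\M_{p,q}$, so we work with the completion. The first step does not depend on $p$.

\begin{claim}\label{claim:zero}
Let $1\leq p,q<\infty$. Every isometry of $\M_{p,q}$ fixes the one-point space $0$.
\end{claim}

\begin{proof}
Every $W\neq0$ is a midpoint of the distinct points $0$ and $2W$. On the other hand, let $U,U'\in\M_{p,q}$ be nonzero. Under the product coupling they are both positive on a set of positive measure, so
\[
\D(U,U')\leq\|U-U'\|_p<\|U+U'\|_p\leq\D(U,0)+\D(0,U').
\]
Thus $0$ is the only element that is not a midpoint of two distinct elements.
\end{proof}

\subsection{$p>1$ -- Extension to the space of kernels}\label{s:Xp}
The positive constants belong to $\M_{p,q}$, although they are not metric measure spaces. Near them the triangle inequality imposes no restriction on bounded perturbations. We show that they can be recognized metrically.

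\begin{claim}\label{claim:const}
Let $p>1$. Every $\Phi\in\isom(\M_{p,q})$ fixes all nonnegative constants.
\end{claim}

\begin{proof}
By Claims \ref{claim:zero} and \ref{claim:between}(a), $\Phi(tW)=t\Phi(W)$ for all $t\geq0$. So we have to prove that $\Phi(1)=1$.

For $Z\in\M_{p,q}$ with $\|Z\|_p=1$, consider the Busemann function
\[
b_Z(W)=\sup_{t>0}\big(t-\D(W,tZ)\big)\qquad(W\in\K_p),
\]
which is $1$-Lipschitz. For a fixed coupling, $t-\|tZ-W\|_p$ increases to $\iint WZ^{p-1}$ as $t\to\infty$. Interchanging two suprema, we get
\begin{equation}\label{eq:busemann}
b_Z(W)=\sup_\pi\iint WZ^{p-1}\dd\pi\dd\pi.
\end{equation}
In particular, $b_1(W)$ is the mean of $W$. So by Claim \ref{claim:between}(a), the following holds for $Z=1$:
\begin{equation}\label{eq:jensen}
2b_Z(W)=b_Z(U)+b_Z(U')\quad\text{whenever $W$ is a midpoint of $U$ and $U'$ in $\M_{p,q}$.}
\end{equation}
From now on let $Z=\Phi(1)$. As $b_Z\circ\Phi=b_1$ on $\M_{p,q}$, property \eqref{eq:jensen} holds for this $Z$ as well. By \eqref{eq:busemann}, $b_Z(W+c)=b_Z(W)+c\,b_Z(1)$. Adding a large constant, we see that \eqref{eq:jensen} holds for all triples of bounded kernels.

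Let $m$ be generic, of length $n\geq2$. By Lemma \ref{lem:local}(b) and \eqref{eq:jensen}, the continuous function $B\mapsto b_Z([m,B])$ is affine near every reduced matrix. The reduced matrices are connected and dense, so it is affine on $\Sym_n$. It vanishes at $0$, so it is linear. By density,
\[
b_Z(W)+b_Z(-W)=0\qquad(W\in\K_p).
\]
This says that the integral in \eqref{eq:busemann} does not depend on $\pi$. Take $W=Z$ and compare the diagonal coupling with the product coupling. If $\zeta$ and $\zeta'$ are independent random variables with the distribution of $Z$, we obtain $\E\zeta^p=\E\zeta\cdot\E\zeta^{p-1}$, that is,
\[
\E\big[(\zeta-\zeta')\big(\zeta^{p-1}-(\zeta')^{p-1}\big)\big]=0.
\]
The integrand is positive unless $\zeta=\zeta'$. Hence $Z$ is constant, and $Z=1$.
\end{proof}

\begin{theorem}\label{thm:Xp}
Let $1<p<\infty$ and $1\leq q<\infty$. Then
\[
\isom(\X_{p,q})=\{\id\}\qquad\text{and}\qquad\isom(\M_{p,q})=\{\id\}.
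\]
\end{theorem}

\begin{proof}
Let $\Phi\in\isom(\M_{p,q})$ and $c\geq0$. By Claim \ref{claim:between}(a), $W+c$ is the only midpoint of $2c$ and $2W$. So Claim \ref{claim:const} and homogeneity give $\Phi(W+c)=\Phi(W)+c$. Therefore
\[
\widetilde\Phi(W-c)=\Phi(W)-c\qquad(W\in\M_{p,q},\ c\geq0)
\]
is a well-defined bijection of the set of all such differences. It preserves distances, because $\D(U-c,W-c')=\D(U+c',W+c)$. Its domain contains every bounded kernel, so it extends to an isometry of $\K_p$ which fixes the constants.

For $p\neq2$, Theorem \ref{thm:Kp} gives $\Phi=\id$. For $p=2$, Theorem \ref{thm:K2} shows that $\Phi$ is the restriction of some $J_{s,t}$. The kernels $\Phi(T_a)$ are nonnegative, so $s=1$ by \eqref{eq:cut}. The kernel $1-T_{1/2}$ equals $1$ inside each block and $0$ between the blocks, so it violates the triangle inequality. Hence $t=1$ by \eqref{eq:cut}.
\end{proof}

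\subsection{$p=1$ -- Isometric rigidity through order}\label{s:X1}
Claim \ref{claim:between} fails for $p=1$. In its place we use the fact that the distance now encodes an order relation.

\begin{definition}[Metric interval]
For $W\in\M_{1,q}$ we put
\[
I(W)=\{U\in\M_{1,q}\mid\Delta_1(0,U)+\Delta_1(U,W)=\Delta_1(0,W)\}.
\]
\end{definition}

As optimal couplings exist, $U\in I(W)$ holds exactly when $U\leq W$ almost everywhere under some coupling. In that case $I(U)\subseteq I(W)$. By Claim \ref{claim:zero}, every isometry $\Phi$ maps $I(W)$ onto $I(\Phi(W))$.

An \emph{$n$-point space} is a kernel $[m,A]$ with $A\in\Met_n$ reduced. For $A\in\Met_n$, being reduced means that all off-diagonal entries are positive. We shall use the following consequence of the triangle inequality: for $W\in\M_{1,q}$ and almost every $(x,y)$,
\begin{equation}\label{eq:zero}
W(x,y)=0\quad\Longrightarrow\quad\rho_W(x,y)=0.
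\end{equation}

\begin{claim}\label{claim:interval}
If $W=[m,A]$ is an $n$-point space, then $I(W)\subseteq\{[m,B]\mid B\in\Met_n\}$, and $I(W)$ has Hausdorff dimension $n(n-1)/2$. If $W\in\M_{1,q}$ is not an $n$-point space for any $n$, then $I(W)$ has infinite Hausdorff dimension.
\end{claim}

\begin{proof}
Let $W=[m,A]$ be an $n$-point space, and let $U\leq W$ under a coupling. The coupling space splits into $n$ parts of masses $m_i$, and $U$ vanishes on pairs from the same part. By \eqref{eq:zero}, the row of $U$ is almost everywhere constant on each part. So $U=[m,B]$ with $B\in\Met_n$. This proves the inclusion and the upper bound for the dimension.

For the lower bound, choose an interior point $B$ of $\Met_n$ whose entries above the diagonal are distinct and smaller than those of $A$. Then $\Aut(m,B)$ acts trivially on $\Sym_n^0$. By Lemma \ref{lem:local}(b), a neighbourhood of $B$ in $\Sym_n^0$ embeds isometrically into $I(W)$.

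Now let $W$ be any other element of $\M_{1,q}$. Suppose first that it has infinitely many values, and choose $0<t_1<\dots<t_k$ in the support of its distribution. The kernels $\min\{W,t_j\}$ belong to $\M_{1,q}$. They are linearly independent, since the matrix $(\min\{t_i,t_j\})$ is invertible. By \eqref{eq:mono}, their convex hull embeds isometrically into $I(W)$, and $k$ is arbitrary.

Suppose next that $W$ has finitely many values, and let $\gamma$ be the smallest positive one. Represent $W$ on a space without atoms. For every $n$ there is a partition into $n$ sets of positive measure such that $W\geq\gamma$ almost everywhere between different sets. Indeed, if $W$ has infinitely many blocks, we pull back a partition of $L^1(\mu)$ into $n$ Borel sets charged by the row distribution, and we use \eqref{eq:zero}. If $W$ is a step kernel, then one of its diagonal entries is positive. By the triangle inequality so is the whole corresponding row, and we take $n-1$ of the sets inside that block. In both cases $I(W)$ contains an $n$-point space whose off-diagonal entries all equal $\gamma$. So its dimension is at least $n(n-1)/2$ for every $n$.
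\end{proof}

\begin{claim}\label{claim:linear1}
Every $\Phi\in\isom(\M_{1,q})$ is blockwise linear.
\end{claim}

\begin{proof}
By Claim \ref{claim:interval}, $\Phi$ maps the set of $n$-point spaces onto itself for every $n$. Let $\cF_m$ be the set of $n$-point spaces with weight vector $m$, up to permutation. Two $n$-point spaces $U$ and $W$ lie in the same $\cF_m$ if and only if $I(U)\cap I(W)$ contains an $n$-point space. Indeed, one implication follows from the inclusion in Claim \ref{claim:interval}, and for the other we take a space with the same weights and very small distances. So for each $m$ there is an $m'$ with $\Phi(\cF_m)=\cF_{m'}$.

If $n=2$, then $\cF_m$ and $\cF_{m'}$ are rays parametrized by the distance from $0$, and \eqref{eq:linear} follows.

Let $n\geq3$ and let $m$ be generic. For $W\in\cF_m$, the interval $I(W)$ meets exactly the two-point families with weights $(m(S),m(S^c))$. There are $2^{n-1}-1$ different ones. The same number must occur for $m'$, so the entries of $m'$ are distinct.

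The map $B\mapsto[m,B]$ is a homeomorphism from the set of reduced matrices of $\Met_n$ onto $\cF_m$. It is a continuous bijection by Lemma \ref{lem:local}(a). If $[m,B_k]\to[m,B]$, then $\|B_k\|_m$ is bounded, and the same lemma shows that $B$ is the only accumulation point of $(B_k)$. This argument applies to $m'$ too.

Hence $\Phi$ induces a homeomorphism $\Lambda$ of the set of reduced matrices of $\Met_n$. By invariance of domain, it maps the interior of $\Met_n$ in $\Sym_n^0$ onto itself. By Lemma \ref{lem:local}(b), it is a local isometry from $\|\cdot\|_m$ to $\|\cdot\|_{m'}$. By Mankiewicz's theorem it is locally affine on the interior, and therefore affine, since the interior is convex. By continuity, \eqref{eq:linear} holds on all of $\Met_n$. Finally, $\Phi(0)=0$ gives $\Lambda0=0$, and the number of distinct rows is preserved because the number of points is.
\end{proof}

\begin{theorem}\label{thm:X1}
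Let $1\leq q<\infty$. Then
\[
\isom(\X_{1,q})=\{\id\}\qquad\text{and}\qquad\isom(\M_{1,q})=\{\id\}.
\]
\end{theorem}

\begin{proof}
Let $\Phi\in\isom(\M_{1,q})$. By Claims \ref{claim:linear1} and \ref{claim:weights}(a), $\Phi$ maps each two-point space with unequal weights to a two-point space with the same weights. It also preserves the distance from $0$, so it fixes these spaces. By continuity it fixes all two-point spaces, and Claim \ref{claim:weights}(b) gives $\Phi=\id$.
\end{proof}

We end with a remark on surjectivity. For $c>0$ the map $W\mapsto W+c$ preserves distances in $\M_{p,q}$ and is not onto. It is the counterpart of the translations of $\mathcal W_p(\R)$ in \cite{GTV}. So for the completions, bijectivity cannot be dropped from Theorems \ref{thm:Xp} and \ref{thm:X1}.

\end{document}
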